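\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cp}{{\sf p}}
\newcommand{\cq}{{\sf q}}
\newcommand{\bo}{\partial}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[A short proof of the Pansiot-type theorem]{A short proof of the Pansiot-type theorem for automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilion and Levitt proved that an attracting fixed point of an automorphism of a free group of finite rank has subword complexity equivalent to $n$, $n\log\log n$, $n\log n$, or $n^2$. We give a shorter proof, which treats the four cases at once and uses no growth estimate. The fixed point is represented by a ray in a completely split train track. We show that this ray is the image of a fixed word of a substitution on a finite alphabet, even when it contains exceptional paths, under a map which is bounded-to-one on factors. The result then follows from Pansiot's theorem.
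\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a finite alphabet, and $\cA^*$ the monoid of finite words on $\cA$. A \emph{factor} of a right-infinite word $X$ is a non-empty finite string of consecutive letters of $X$. The \emph{complexity} $\cp_X(n)$ is the number of distinct factors of length $n$. It is a non-decreasing function of $n$, and it is bounded exactly when $X$ is eventually periodic \cite{MH}. We write $\cp\lesssim\cq$ if there is an integer $C\ge1$ such that $\cp(n)\le C\cq(Cn)$ for all large $n$. The two functions are \emph{equivalent}, written $\cp\sim\cq$, if $\cp\lesssim\cq$ and $\cq\lesssim\cp$.

A \emph{substitution} is an endomorphism of $\cA^*$. It is \emph{non-erasing} if no letter is sent to the empty word. The words generated by substitutions have only five possible complexities.

\begin{thm}[Pansiot \cite{Pan}, see also {\cite[Section 4.7]{CN}}]\label{pansiot}
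Let $\kappa$ be a non-erasing substitution on a finite alphabet, and $s$ a letter such that $\kappa(s)$ begins with $s$ and has length at least $2$. The complexity of the word $Y=\lim_{k\to\infty}\kappa^k(s)$ is equivalent to $1$, $n$, $n\log\log n$, $n\log n$, or $n^2$.
\end{thm}

Now let $F$ be a free group of finite rank. Once a basis is chosen, the points of the boundary $\bo F$ are the reduced right-infinite words. Thus each $X\in\bo F$ has a complexity $\cp_X$, whose equivalence class does not depend on the basis (Lemma \ref{marking}). An automorphism $\alpha$ of $F$ acts on $\bo F$, and it fixes every point in the boundary of the subgroup $\Fix\alpha=\{g\in F\mid\alpha(g)=g\}$. The purpose of this note is to give a simpler proof of the following result about the other fixed points.

\begin{thm}[Hilion--Levitt {\cite[Theorem 1.1]{HL}}]\label{mainintro}
If $\alpha(X)=X$ and $X\notin\bo\Fix\alpha$, then $\cp_X$ is equivalent to $n$, $n\log\log n$, $n\log n$, or $n^2$.
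\end{thm}

\begin{rem}
Each function $\cq$ in this list satisfies $\cq(2n)=O(\cq(n))$. So the conclusion also means that $\cp_X$ lies between two positive constant multiples of $\cq$ for large $n$.
\end{rem}

The proof in \cite{HL} represents $X$ by a ray $\rho$ for a completely split train track map of Feighn and Handel \cite{FH}. The ray is cut into \emph{terms}, and there is no cancellation between the images of different terms. One would like to use the terms as letters, but there may be infinitely many of them, because of the \emph{exceptional paths} $e_1w^i\bar e_2$. Hilion and Levitt therefore distinguish two regimes. If all growing terms grow exponentially, there are finitely many terms and they apply Theorem \ref{pansiot}. Otherwise they prove a quadratic lower bound and a quadratic upper bound directly \cite[Sections 3.2 and 3.3]{HL}. This relies on the growth types of paths, a stabilization lemma for prefixes, and several inductions on strata.

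We show that Theorem \ref{pansiot} applies in both regimes, so that none of these arguments is needed. There are two ideas.

The first is to spell an exceptional path with three letters instead of one. Under the train track map, the exponent of $e_1w^i\bar e_2$ changes by a constant $\delta$, and we may orient $w$ so that $\delta>0$. Only finitely many terms of $\rho$ then have $i<0$. The others are spelled $xy^iz$, where the letters $x,y,z$ remember \emph{both} edges $e_1,e_2$, and they evolve by the rule $x\mapsto xy^\delta$, $y\mapsto y$, $z\mapsto z$. This exhibits $\rho$ as the image of a word $Y$ generated by a substitution.

That alone would not be enough, since such images may have other complexities, for instance $n^{3/2}$ (see \cite{Pan85,Dev}). The second idea is that a factor of $Y$ can be recovered from its image in $\rho$ together with its first and last letters. Hence $Y$ and $\rho$ have equivalent complexities.

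The two substantial results that we quote, Pansiot's theorem and the train tracks of \cite{FH}, are also used in \cite{HL}. No statement of \cite{HL} is assumed, but the reduction to a ray in Section \ref{fixed} and the summation in Lemma \ref{count} are taken from there. Using terms as letters goes back to Gupta \cite{Gup}, whose substitution depends on the path being counted. Exceptional paths that get longer under iteration were singled out by Bridson and Groves \cite{BG}. The new part is Section \ref{computing}. We do not revisit the further results of \cite{HL} on special classes of automorphisms, recurrence complexity and laminations.

\section{Preliminaries}

\subsection{An example}\label{example}

The whole construction can be seen on the following automorphism of $F(a,b,c,d,e)$, where a bar denotes the inverse:
\[
a\mapsto a,\qquad b\mapsto ba,\qquad c\mapsto ca^2,\qquad d\mapsto da^3,\qquad e\mapsto e\,d\bar a\bar c\,d\bar b .
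\]
After cancellation, it sends $da^i\bar c$ to $da^{i+1}\bar c$ and $da^i\bar b$ to $da^{i+2}\bar b$. The iterates of $e$ converge to
\[
X=e\cdot d\bar a\bar c\cdot d\bar b\cdot d\bar c\cdot da^2\bar b\cdot da\bar c\cdot da^4\bar b\cdots .
\]
Write $s$ for $e$ and $t$ for $d\bar a\bar c$. For $i\ge0$, write $xy^iz$ for $da^i\bar c$ and $x'(y')^iz'$ for $da^i\bar b$. Then $X$ is spelled by the word $Y$ generated from $s$ by the substitution
\[
s\mapsto s\,t\,x'z',\qquad t\mapsto xz,\qquad x\mapsto xy,\qquad x'\mapsto x'y'y',
\]
the other four letters being fixed. The factor $da^i$ of $X$ may come from $xy^i$ or from $x'(y')^i$, so $Y$ cannot be read from $X$ by a local rule. But the first letter of the factor of $Y$ removes the ambiguity.

\subsection{Graphs, paths and rays}

Let $G$ be a finite connected graph and $E$ its set of oriented edges, with $\bar e$ the reverse of $e$. A \emph{path} is a finite sequence of consecutive edges containing no $e\bar e$, and $|\gamma|$ is the number of edges of the path $\gamma$. A \emph{ray} is a right-infinite sequence of the same kind. We regard paths and rays as words on the alphabet $E$, so a ray $\rho$ has a complexity $\cp_\rho$.

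The graph is \emph{marked} if $\pi_1(G)$ is identified with $F$. Then $F$ acts freely and cocompactly on the universal cover $\tilde G$, and $\bo F$ is the space of ends of this tree. A ray in $G$ \emph{represents} $X\in\bo F$ if one of its lifts converges to $X$. For instance, the reduced word expressing $X$ in a basis is a ray representing $X$ in a rose.

\subsection{Comparing complexities}

\begin{lem}\label{count}
Let $U,V$ be right-infinite words on finite alphabets, and $C\ge1$ an integer. Suppose that there is an at most $C$-to-one map $\varphi$ from the factors of $U$ to the factors of $V$ such that $|\varphi(u)|\le C|u|$ for all $u$. Then $\cp_U\lesssim\cp_V$.
\end{lem}

\begin{proof}
Complexities are non-decreasing, so
\[
n\,\cp_U(n)\le\sum_{m=1}^{2n}\cp_U(m)\le C\sum_{m=1}^{2Cn}\cp_V(m)\le 2C^2n\,\cp_V(2Cn).\qedhere
\]
\end{proof}

\begin{lem}\label{marking}
If two rays $\rho,\rho'$ in marked graphs $G,G'$ represent the same point $X\in\bo F$, then $\cp_\rho\sim\cp_{\rho'}$.
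\end{lem}

\begin{proof}
Let $R,R'$ be lifts of $\rho,\rho'$ converging to $X$. Choose an $F$-equivariant map $h$ from the vertices of $\tilde G$ to those of $\tilde G'$. It is a quasi-isometry, so $h(R)$ is a quasi-geodesic converging to $X$ and is at finite Hausdorff distance from $R'$. Hence there is $D$ such that every vertex of $R'$ is within $D$ of the images of at least two vertices of $R$.

Given a factor $u$ of $\rho'$, lift one of its occurrences to a segment $[v'_1,v'_2]$ of $R'$. Choose distinct vertices $v_1,v_2$ of $R$ with $h(v_j)$ within $D$ of $v'_j$. Let $\varphi(u)$ be the factor of $\rho$ read between $v_1$ and $v_2$. Since $h$ is a quasi-isometry, $|\varphi(u)|=O(|u|)$. The path $\varphi(u)$ determines the pair $\{v_1,v_2\}$ up to the action of $F$. This leaves boundedly many possibilities for the orbit of $(v'_1,v'_2)$, hence for $u$. Lemma \ref{count} gives $\cp_{\rho'}\lesssim\cp_\rho$, and the situation is symmetric.
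\end{proof}

\subsection{Fixed points}\label{gjll}

A fixed point $X\in\bo F$ of $\alpha$ is \emph{attracting} if $\alpha^k(Z)\to X$ for all $Z$ in some neighbourhood of $X$ in $F\cup\bo F$. It is \emph{repelling} if it is attracting for $\alpha^{-1}$. In either case it is isolated among fixed points. We use two facts from \cite[Proposition 1.1]{GJLL}.
\begin{itemize}
\item A fixed point $X\notin\bo\Fix\alpha$ is attracting or repelling.
\item Write a fixed point as a reduced word $X=x_1x_2\cdots$, and let $\ell(i)$ be the length of the longest common prefix of $X$ and $\alpha(x_1\cdots x_i)$. Then $X$ is attracting if and only if $\ell(i)-i\to+\infty$.
\end{itemize}

\subsection{Train track maps}\label{ct}

Let $f:G\to G$ be a homotopy equivalence of a marked graph, sending vertices to vertices and edges to non-trivial paths. For a path $\gamma$, let $f_\sharp(\gamma)$ be the path obtained by reducing $f(\gamma)$. A non-trivial path is a \emph{Nielsen path} if $f_\sharp(\gamma)=\gamma$. A decomposition $\gamma=\tau_1\cdots\tau_r$ is a \emph{splitting} if, for every $k\ge0$, the concatenation $f^k_\sharp(\tau_1)\cdots f^k_\sharp(\tau_r)$ is reduced.

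Completely split train track maps, or \emph{CTs}, are defined in \cite[Definition 4.7]{FH}. We list what we need about them. The edges of a CT are divided into \emph{irreducible} strata and \emph{zero} strata. A zero stratum is a forest, and its image contains none of its edges. A \emph{complete splitting} \cite[Definition 4.4]{FH} of a non-trivial path is a splitting whose pieces, called \emph{terms}, are of the following kinds.
\begin{enumerate}
\item[(a)] An edge of an irreducible stratum, or a maximal subpath lying in a zero stratum and belonging to a specified list (the taken connecting paths). There are only finitely many paths of this kind.
\item[(b)] An indivisible Nielsen path.
\item[(c)] An \emph{exceptional path} $e_1w^i\bar e_2$, with $i\in\mathbb Z$. Here $e_1,e_2$ are distinct edges, and $w$ is a cyclically reduced closed Nielsen path which is not a proper power and crosses neither $e_1$ nor $e_2$. Moreover $f(e_1)=e_1w^{m_1}$ and $f(e_2)=e_2w^{m_2}$, for distinct non-zero integers $m_1,m_2$ of the same sign.
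\end{enumerate}
(The analogous paths $e_1w^i\bar e_1$ are counted under (b).) A path is \emph{completely split} if it has a complete splitting. It is clear from the definition that a string of consecutive terms in a complete splitting is itself a complete splitting. The following results are proved in \cite{FH}.
\begin{enumerate}
\item[(T1)] A path has at most one complete splitting \cite[Lemma 4.11]{FH}.
\item[(T2)] If $\gamma$ is completely split with terms $\tau_1,\dots,\tau_r$, then the paths $f_\sharp(\tau_j)$ and $f_\sharp(\gamma)$ are completely split. The terms of $f_\sharp(\gamma)$ are those of $f_\sharp(\tau_1),\dots,f_\sharp(\tau_r)$, in this order \cite[Lemma 4.6]{FH}.
\item[(T3)] Every outer automorphism of a free group of finite rank at least $2$ has a positive power which is represented by a CT \cite[Theorem 4.28 and Lemma 4.42]{FH}.
\item[(T4)] Let $f$ be a CT representing the outer class of an automorphism $\beta$. Assume that $\beta$ has at least three non-repelling fixed points on the boundary (so that it is \emph{principal}), and let $X$ be an attracting fixed point of $\beta$. Then there is an edge $e$ such that each $f^k_\sharp(e)$ is a proper prefix of $f^{k+1}_\sharp(e)$, the union of these paths is a ray representing $X$, and no prefix of this ray is a Nielsen path \cite[Lemma 4.36]{FH}.
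\end{enumerate}

\section{Computing the complexity}\label{computing}

In this section $f:G\to G$ is a CT, and $e$ is an edge such that $f(e)$ is completely split, has first term $e$, and has at least two terms. By (T2) and induction, the sequence of terms of $f^k_\sharp(e)$ is a proper prefix of the sequence of terms of $f^{k+1}_\sharp(e)$. The union of these paths is therefore a ray cut into terms,
\[
\rho=\tau_1\tau_2\tau_3\cdots,\qquad \tau_1=e .
\]

\begin{prop}\label{key}
There is a word $Y$ as in Theorem \ref{pansiot} such that $\cp_\rho\sim\cp_Y$.
\end{prop}

We construct $Y$ in Subsection \ref{subst} and compare the complexities in Subsection \ref{decoding}.

\subsection{The substitution}\label{subst}

Consider an exceptional path $e_1w^i\bar e_2$. Replacing $w$ by $\bar w$ if necessary, we always arrange that $\delta=m_1-m_2$ is positive. We then have
\begin{equation}\label{twist}
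f_\sharp(e_1w^i\bar e_2)=e_1w^{i+\delta}\bar e_2 ,
\end{equation}
and this image is again exceptional, hence a single term. We call $\theta=(e_1,w,e_2)$ the \emph{type} of the path. The edges $e_1,e_2$ determine $w$ and $\delta$, so there are finitely many types. We say that the path is \emph{positive} if $i\ge0$.

Let $\cT$ be the set of paths which occur among the $\tau_j$. By (T2), if $\tau\in\cT$ then all terms of $f_\sharp(\tau)$ belong to $\cT$.

\begin{lem}\label{finite}
All but finitely many elements of $\cT$ are positive exceptional paths.
\end{lem}

\begin{proof}
Let $S$ be the finite set consisting of $e$ and the terms of the paths $f_\sharp(\tau)$, for $\tau\in\cT$ of kind (a). A term of kind (b) is its own image, and a term of kind (c) evolves by \eqref{twist}. By induction on $k$, every term of $f^k_\sharp(e)$ thus belongs to $S$ or is an iterated image of an exceptional path in $S$. Since $\delta>0$, only finitely many iterated images of a given exceptional path fail to be positive.
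\end{proof}

Let $\cB$ be the alphabet consisting of
\begin{itemize}
\item one letter $[\tau]$ for each $\tau\in\cT$ which is not a positive exceptional path;
\item three letters $x_\theta,y_\theta,z_\theta$ for each type $\theta$.
\end{itemize}
It is finite by Lemma \ref{finite}. We define the \emph{block} of $\tau\in\cT$ to be $B(\tau)=x_\theta y_\theta^iz_\theta$ if $\tau=e_1w^i\bar e_2$ is a positive exceptional path of type $\theta$, and $B(\tau)=[\tau]$ otherwise. If $\gamma$ is a completely split path with terms in $\cT$, we let $B(\gamma)$ be the concatenation of the blocks of its terms. By (T1), this word depends only on the path $\gamma$.

Define a substitution $\kappa$ on $\cB$ and a morphism $\pi:\cB^*\to E^*$ as follows, where $\theta=(e_1,w,e_2)$ and $\delta$ is the integer attached to $\theta$:
\[
\begin{array}{llll}
\kappa([\tau])=B(f_\sharp(\tau)),\quad&\kappa(x_\theta)=x_\theta y_\theta^{\delta},\quad&\kappa(y_\theta)=y_\theta,\quad&\kappa(z_\theta)=z_\theta,\\[3pt]
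\pi([\tau])=\tau,&\pi(x_\theta)=e_1,&\pi(y_\theta)=w,&\pi(z_\theta)=\bar e_2 .
\end{array}
\]
Neither map sends a letter to the empty word. For every $\tau\in\cT$ we have
\[
\pi(B(\tau))=\tau\qquad\text{and}\qquad\kappa(B(\tau))=B(f_\sharp(\tau)).
\]
The second equality is \eqref{twist} if $\tau$ is a positive exceptional path, and it holds by definition otherwise. By (T2), it follows that $\kappa^k([e])=B(f^k_\sharp(e))$ for all $k$. In particular, $\kappa([e])$ begins with $[e]$ and has length at least $2$. So Theorem \ref{pansiot} applies to the word
\[
Y=\lim_{k\to\infty}\kappa^k([e])=B(\tau_1)B(\tau_2)B(\tau_3)\cdots,
\]
and $\pi(Y)=\rho$.

\subsection{Decoding}\label{decoding}

\begin{lem}\label{decode}
A factor $u$ of $Y$ is determined by the path $\pi(u)$ and the first and last letters of $u$.
\end{lem}

\begin{proof}
First suppose that $u$ begins with a letter $y_\theta$, with $\theta=(e_1,w,e_2)$, and that $\pi(u)$ does not contain $\bar e_2$. Then $u$ does not contain $z_\theta$. So it is a power of $y_\theta$, and the exponent is $|\pi(u)|/|w|$.

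In all other cases, we fix an occurrence of $u$ and write $u=u_1u_2u_3$, where:
\begin{itemize}
\item $u_1=y_\theta^iz_\theta$ with $i\ge0$ if $u$ begins with some $y_\theta$ or $z_\theta$, and $u_1$ is empty otherwise;
\item $u_3=x_{\theta'}y_{\theta'}^j$ with $j\ge0$ if $u$ ends with some $x_{\theta'}$ or $y_{\theta'}$, and $u_3$ is empty otherwise;
\item $u_2$ is a possibly empty string of consecutive whole blocks of $Y$.
\end{itemize}
The first and last letters of $u$ tell us whether $u_1$ and $u_3$ are present, and if so they give the types $\theta=(e_1,w,e_2)$ and $\theta'=(e_1',w',e_2')$. Since $w$ does not cross $e_2$, the first occurrence of $\bar e_2$ in $\pi(u)$ is preceded by exactly $i|w|$ edges. Likewise, the last occurrence of $e'_1$ is followed by exactly $j|w'|$ edges. This determines $u_1$ and $u_3$, and hence the path $\pi(u_2)$. If this path is trivial, $u_2$ is empty. If not, it is a string of consecutive terms of $\rho$. It is then completely split with these terms, and $u_2=B(\pi(u_2))$.
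\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $L$ be the maximal length of the image of a letter under $\pi$. The map $u\mapsto\pi(u)$ sends factors of $Y$ to factors of $\rho$ and multiplies lengths by at most $L$. By Lemma \ref{decode}, it is at most $(\#\cB)^2$-to-one. So $\cp_Y\lesssim\cp_\rho$ by Lemma \ref{count}.

Conversely, a factor of length $n$ of $\rho=\pi(Y)$ starts inside the image of some letter of $Y$. It is determined by its starting position in that image and by the factor of length $n$ of $Y$ which begins at that letter. Hence $\cp_\rho(n)\le L\,\cp_Y(n)$.
\end{proof}

\begin{rem}
Pansiot's criteria also say which class occurs. In particular, if $Y$ is not eventually periodic, its complexity is quadratic exactly when it has arbitrarily long factors made of letters whose iterated images have bounded length \cite{Pan,CN}. If $\rho$ has an exceptional term, then $Y$ contains $x_\theta y_\theta^iz_\theta$ for arbitrarily large $i$, so the complexity is quadratic. This is the case in Subsection \ref{example}.
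\end{rem}

\section{Complexity of fixed points}\label{fixed}

Let $\alpha$ be an automorphism of a free group $F$ of finite rank, and let $X\in\bo F\setminus\bo\Fix\alpha$ be fixed by $\alpha$. To apply Proposition \ref{key}, we enlarge the group as in \cite[Lemma 4.3]{HL}.

\begin{lem}\label{ray}
There are a CT $f$ and an edge $e$ as in Section \ref{computing} such that the associated ray $\rho$ satisfies $\cp_\rho\sim\cp_X$.
\end{lem}

\begin{proof}
By Subsection \ref{gjll}, we may assume that $X$ is attracting, after replacing $\alpha$ by $\alpha^{-1}$ if necessary. Add two letters to a basis of $F$, and extend $\alpha$ by the identity to an automorphism $\beta$ of $F'=F*F_2$. This changes neither the word $X$ nor the function $\ell$ of Subsection \ref{gjll}, so $X$ is attracting for $\beta$. Using (T3), replace $\beta$ by a positive power whose outer class is represented by a CT $f$. The point $X$ is still attracting.

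Every point of the Cantor set $\bo F_2$ is a fixed point of $\beta$ which is not isolated, hence not repelling. So (T4) provides an edge $e$ whose iterates converge to a ray $\rho$ representing $X$. Lemma \ref{marking}, applied in $F'$, gives $\cp_\rho\sim\cp_X$.

It remains to check the hypothesis on $e$. Since $f(e)$ begins with $e$, this edge lies in an irreducible stratum, and $f(e)$ is completely split by (T2). Its first term begins with $e$, so it does not lie in a zero stratum. It is not a Nielsen path, by (T4). It is not an exceptional path $ew^i\bar e_2$, because $f(e)$ would then equal $ew^{m_1}$, which does not cross $e_2$. The first term is therefore $e$, and there is a second term because $f(e)\ne e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
By Lemma \ref{ray}, Proposition \ref{key} and Theorem \ref{pansiot}, the function $\cp_X$ is equivalent to $1$, $n$, $n\log\log n$, $n\log n$, or $n^2$.

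Suppose that it is bounded. Then $X$ is eventually periodic, so $X=\lim_{k\to+\infty}g^k$ for some $g\ne1$ in $F$ which is not a proper power. Such a $g$ is uniquely determined by $X$. Since $\alpha(g)$ has the same properties, we get $\alpha(g)=g$. Hence $X\in\bo\Fix\alpha$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~R. Bridson and D. Groves, \emph{The quadratic isoperimetric inequality for mapping tori of free group automorphisms}, Mem. Amer. Math. Soc. \textbf{203} (2010), no.~955.

\bibitem{CN} J. Cassaigne and F. Nicolas, \emph{Factor complexity}, in: Combinatorics, Automata and Number Theory, Encyclopedia Math. Appl. \textbf{135}, Cambridge Univ. Press, 2010, 163--247.

\bibitem{Dev} R. Devyatov, \emph{On factor complexity of morphic sequences}, Mosc. Math. J. \textbf{18} (2018), 211--303.

\bibitem{FH} M. Feighn and M. Handel, \emph{The recognition theorem for $\mathrm{Out}(F_n)$}, Groups Geom. Dyn. \textbf{5} (2011), 39--106.

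\bibitem{GJLL} D. Gaboriau, A. Jaeger, G. Levitt and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

\bibitem{Gup} R. Gupta, \emph{Relative currents}, Conform. Geom. Dyn. \textbf{21} (2017), 319--352.

\bibitem{HL} A. Hilion and G. Levitt, \emph{A Pansiot-type subword complexity theorem for automorphisms of free groups}, arXiv:2208.00676.

\bibitem{MH} M. Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{Pan} J.-J. Pansiot, \emph{Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es}, in: Automata, Languages and Programming (Antwerp, 1984), Lecture Notes in Comput. Sci. \textbf{172}, Springer, 1984, 380--389.

\bibitem{Pan85} J.-J. Pansiot, \emph{Subword complexities and iteration}, Bull. EATCS \textbf{26} (1985), 55--62.

\end{thebibliography}

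\end{document}
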